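# Random transition rates produce the strong Markovian Mpemba effect in large $N$-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Mpemba effect, a system prepared farther from the bath temperature overtakes one prepared closer to it. The effect is regarded as rare, and a recent protocol obtains it in $N$-level systems by tuning all rates to a singular point and then lowering those of one pair of states. Here, we solve that protocol exactly and find that it never gives the strong effect, in which the slowest mode is absent from the initial state. We then prove that in large systems the deviations can be left to chance. If every pair deviates independently, the strong inverse effect occurs with probability tending to one, at every fixed bath temperature. For a bounded spectrum with density of states $\propto\epsilon^{\alpha-1}$ at its lower edge, it occurs at no fewer than $[1-o(1)]\ln N/(2\pi\sqrt\alpha)$ initial temperatures. We also obtain the exact limiting probabilities of the direct and strong direct effects. They do not depend on the distribution of the deviations.

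---

The Mpemba effect is the faster thermalization of a system that starts farther from equilibrium. It was reported in water [1] and has been observed in colloids [2] and trapped ions [3]; see [4] for a review. For Markovian dynamics, it is decided by the overlap of the initial state with the slowest mode [5]. When this overlap vanishes, relaxation is exponentially faster and the effect is called strong. The number of initial temperatures at which this happens is the Mpemba index [6].

A central question is which transition rates produce the effect. For three levels, necessary conditions [7] and then necessary and sufficient ones [8,9] are known. For $N$ levels, Ref. [8] proposed the single pair of states deviation (SPSD) protocol and inferred from numerics a success rate of $(N-2)/N$ at infinite bath temperature. Removing a single transition had also been shown to produce the effect in Metropolis dynamics [10]. Less is known about rates that have not been designed. Reference [6] bounded the probability of the strong effect from below in a model that postulates an isotropic slow eigenvector. Ensembles of actual random rates have been studied numerically [6,8,11].

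In this work, we first solve SPSD for every spectrum and temperature. Our main result concerns a protocol in which all pairs deviate at random. We derive its slow mode from the rates and prove that the strong effect is typical, with an index that diverges with $N$. To our knowledge, this is the first such proof for independent random rates.

## I. Results

Consider $N\ge3$ levels $\epsilon_1<\dots<\epsilon_N$ with thermal populations $P_i(\beta)=e^{-\beta\epsilon_i}/Z(\beta)$. The bath has inverse temperature $\beta_b\ge0$, and we write $p_i=P_i(\beta_b)$. The populations obey $\dot{\mathbf P}=M\mathbf P$, with rate $a_{ij}$ from $j$ to $i$ and eigenvalues $0=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N$. Any rates that satisfy detailed balance can be written as

$$a_{ij}=p_i(1+\Delta_{ij}),\qquad \Delta_{ij}=\Delta_{ji}\ge-1. \tag{1}$$

The singular point of Ref. [8] is $\Delta=0$. Let $\Pi=\mathrm{diag}(p)$ and $\chi_{ij}=\sqrt{p_j}\,e_i-\sqrt{p_i}\,e_j$. Since $\sum_{i<j}\chi_{ij}\chi_{ij}^T=1-\sqrt p\sqrt p^{\,T}$,

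$$-\Pi^{-1/2}M\Pi^{1/2}=1-\sqrt p\sqrt p^{\,T}+\sum_{i<j}\Delta_{ij}\chi_{ij}\chi_{ij}^T. \tag{2}$$

Suppose $\lambda_2$ is simple, and let $u$ be the corresponding eigenvector of Eq. (2). The slow-mode overlap is

$$b_2(\beta)=\sum_if_iP_i(\beta),\qquad f_i\propto u_i/\sqrt{p_i},$$

and $b_2(\beta_b)=0$. We use the standard criteria [5,6,8]. The direct effect occurs when $b_2$ is non-monotonic on $[0,\beta_b]$, and the inverse effect when it is non-monotonic on $[\beta_b,\infty)$. A strong effect occurs at any further zero of $b_2$.

We start with SPSD, where one pair $i<j$ has $-1<\Delta_{ij}<0$ and all other deviations vanish.

**Proposition.** *Let $\omega=\epsilon_j-\epsilon_i$ and $\bar\epsilon=N^{-1}\sum_l\epsilon_l$. SPSD gives the inverse effect if and only if $i\ge2$. It gives the direct effect if and only if $\beta_b>0$ and*

$$\epsilon_i+\frac{\omega}{1-e^{-\beta_b\omega}}<\bar\epsilon .$$

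*It never gives a strong effect at a non-zero initial temperature.*

The proof is in Sec. S1. It shows that the success rate is exactly $(N-2)/N$ at $\beta_b=0$, as conjectured in [8], and is never smaller.

We now let every pair deviate, and take $N\to\infty$ at fixed $\beta_b$ under the following assumptions.

* **(A1)** The $\Delta_{ij}$, $i<j$, are independent. They share a fixed, bounded, non-constant distribution on $[-1,\infty)$.
* **(A2)** The levels lie in $[0,1]$. Their empirical distribution converges to a density $\rho$ that is positive on $(0,1)$.
* **(A3)** There are $c,\alpha>0$ such that, for every $\gamma>0$, $Z(\beta)=(c+o(1))N\beta^{-\alpha}$ uniformly for $N^{\gamma}\le\beta\le N^{1/\alpha-\gamma}$.

Assumption (A3) describes a density of states $\propto\epsilon^{\alpha-1}$ at the lower edge. Comparing $Z$ with an integral shows that it holds for $\epsilon_i=(i/N)^{1/\alpha}$, which includes equally spaced levels ($\alpha=1$). It also holds for rotational levels $\epsilon_i=i(i-1)/N^2$, with $\alpha=1/2$.

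Let $z(\beta)=\int_0^1\rho(\epsilon)e^{-\beta\epsilon}d\epsilon$ and $U=-z'/z$. Define a probability distribution $\nu$ on $[0,1]$ and two functions by

$$\nu(d\epsilon)\propto\rho(\epsilon)\exp\!\Big[\frac{z(\beta_b)}{z(2\beta_b)}e^{-\beta_b\epsilon}\Big]d\epsilon, \tag{3}$$

$$F_\epsilon(\beta)=\frac1{z(\beta)}\Big[e^{-\beta\epsilon}-e^{-\beta_b\epsilon}\,\frac{z(\beta+\beta_b)}{z(2\beta_b)}\Big], \tag{4}$$

$$m(\beta)=\frac1{\beta-\beta_b}\ln\frac{z(2\beta_b)}{z(\beta+\beta_b)}. \tag{5}$$

The function $m$ is the average of $U$ between $2\beta_b$ and $\beta+\beta_b$. It is therefore strictly decreasing, with $m(\beta_b)=U(2\beta_b)$.

**Theorem.** *Assume (A1) and (A2).*

**(a) Slow mode.** *With probability tending to one, $\lambda_2$ is simple. There is a random level $k$ such that $u_k^2/\|u\|^2\to1$ in probability, and $\epsilon_k$ converges in distribution to $\nu$. With $f_k=1$, the difference $Nb_2-F_{\epsilon_k}$ and its derivative tend to zero in probability, uniformly on bounded intervals of $\beta\geq0$.*

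**(b) Exact probabilities.** *For $0\le\beta_1<\beta_2<\infty$, the probability of a strong effect at some $\beta\in(\beta_1,\beta_2)$ tends to $\nu([m(\beta_2),m(\beta_1)])$. In particular, for $\beta_b>0$,*

$$\Pr(\text{strong direct effect})\to\nu\Big(\Big[U(2\beta_b),\ \frac1{\beta_b}\ln\frac{z(\beta_b)}{z(2\beta_b)}\Big]\Big). \tag{6}$$

*Moreover,*

$$\Pr(\text{direct effect})\to\nu\{\epsilon:\ F_\epsilon\text{ is non-monotonic on }[0,\beta_b]\}. \tag{7}$$

*Both limits lie strictly between 0 and 1.*

**(c) Typicality.** *Assume also (A3), and let $\mathcal I$ be the number of zeros of $b_2$ in $(\beta_b,\infty)$. For every $\eta>0$,*

$$\Pr\Big(\mathcal I\ge(1-\eta)\frac{\ln N}{2\pi\sqrt\alpha}\Big)\to1. \tag{8}$$

The proof is in Secs. S2–S5.

## II. Mechanism and consequences for $N$-level systems

The random deviations spread the escape rates of the levels, and the slow mode localizes on a level $k$ that is exceptionally hard to leave. Its other components are small and are, to leading order, proportional to the centered deviations of the transitions into and out of $k$.

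These small components act in two ways. At fixed initial temperature, the thermal state averages over of order $N$ of them. Only their bias survives, which is there because $k$ was selected for its slow escape. This gives the second term of Eq. (4).

At low initial temperatures, level $k$ is essentially empty and few levels are occupied, so fluctuations dominate the bias. The sign of $b_2$ is then that of a sum of exponentials with independent random coefficients, and it changes at a constant rate in $\ln\beta$. For equally spaced levels this sum is a Kac polynomial in $e^{-\beta/N}$. The constant in Eq. (8) is then that of Kac's law for the zeros in $(0,1)$ [14].

The theorem has three consequences.

1. **The effect fills a box around the singular point.** Take $\Delta_{ij}$ uniform on $[-\delta,\delta]$, with any $0<\delta\le1$. The fraction of this box that exhibits the strong effect tends to one.
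2. **Transitions may be missing.** Taking $\Delta_{ij}\in\{-1,0\}$ removes each transition with a fixed probability. All the limits are unchanged.
3. **The strong direct effect is most likely at intermediate bath temperatures.** For equally spaced levels, the limit in Eq. (6) behaves as $\beta_b/24$ for small $\beta_b$. For large $\beta_b$ it behaves as $\beta_b^{-1}\int_{1/2}^{\ln2}\exp(2e^{-x})\,dx$. The first regime has the $1/T_b$ form found for the isotropic model [6].

## III. Conclusions

We showed that SPSD produces only the weak effect, whereas random deviations of all pairs produce the strong effect with probability tending to one. Around the singular point of a large system, it is the absence of the Markovian Mpemba effect that is rare.

The theorem is asymptotic. We give no convergence rate and no upper bound matching Eq. (8). All non-zero relaxation rates lie within $O(\sqrt{\ln N/N})$ of one another, so the crossings may occur late. Finally, the ensemble of independent downward rates sampled in [8] is of the form (A1) only at $\beta_b=0$. Its behavior at $\beta_b>0$ is not covered here.

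---

# Supporting Information

## S1. Solution of the SPSD protocol

By Eq. (2), the decay rate along $\chi_{ij}$ is $1+\Delta_{ij}(p_i+p_j)<1$, and all other non-zero decay rates equal 1. Hence $u=\chi_{ij}$, and

$$b_2(\beta)\propto\frac{e^{-(\beta-\beta_b)\epsilon_i}-e^{-(\beta-\beta_b)\epsilon_j}}{Z(\beta)}.$$

This vanishes only at $\beta_b$. Its logarithmic derivative is

$$\frac{d\ln|b_2|}{d\beta}=\sum_l\epsilon_lP_l(\beta)-\epsilon_i+\frac{\omega}{e^{(\beta-\beta_b)\omega}-1},$$

which is strictly decreasing on each side of $\beta_b$.

On $(\beta_b,\infty)$ it runs from $+\infty$ to $\epsilon_1-\epsilon_i$, so it changes sign exactly when $i\ge2$. On $[0,\beta_b)$ it runs from $\bar\epsilon-\epsilon_i-\omega/(1-e^{-\beta_b\omega})$ to $-\infty$, so it changes sign exactly when the starting value is positive. ∎

## S2. The slowest eigenvalue

**Notation.** "With high probability" (w.h.p.) means with probability tending to one. The symbols $O_P$ and $o_P$ denote orders in probability. Constants $c,C$ do not depend on $N$ and may change from line to line.

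Write $1+\Delta_{ij}=\mu-\sigma\xi_{ij}$, where $\mu,\sigma>0$ and $\xi_{ij}$ is bounded with mean 0 and variance 1. Set $\xi_{jj}=0$ and $\xi_j=(\xi_{lj})_l$. We call $\xi_j$ *row $j$*. The numbers $q_i=Np_i$ are bounded above and away from zero.

The matrix in Eq. (2) equals $\mu(1-\sqrt p\sqrt p^{\,T})-\sigma X/\sqrt N$, where

$$X=\sqrt N\sum_{i<j}\xi_{ij}\chi_{ij}\chi_{ij}^T=\mathrm{diag}(D)-A,\qquad D_j=\frac{q\cdot\xi_j}{\sqrt N},\qquad A_{ij}=\sqrt{\frac{q_iq_j}N}\,\xi_{ij}.$$

Let $\theta$ be the largest eigenvalue of $X$. Since $X\sqrt p=0$, the slow mode is the eigenvector of $\theta$ whenever $0<\theta<\mu\sqrt N/\sigma$. Define

$$s^2=\frac{q\cdot q}N,\qquad L=s\sqrt{2\ln N},\qquad Y_j=D_j+\frac{q_j}L.$$

Let $k$ be the index of the largest $Y_j$, and let $Y_*$ be the second largest value. Define $t_N$ by $N\bar\Phi(t_N/s)=1$, where $\bar\Phi$ is the standard Gaussian tail. Then $t_N/L\to1$.

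For equal weights $q_i=1$, the Poisson statistics of the largest eigenvalues and the shift $1/L$ are due to Campbell, Luh and O'Rourke [12,13]. We need unequal weights and the eigenvector, so we give a separate argument.

**Lemma 1.** *The energy $\epsilon_k$ converges in distribution to $\nu$. The variables $L(Y_k-t_N)$ and $L(Y_*-t_N)$ are $O_P(1)$, and $L(Y_k-Y_*)$ converges in distribution to a strictly positive variable.*

*Proof.* We use Cramér's moderate deviation theorem [16]. For $n$ independent, centered, uniformly bounded variables with total variance $V\ge cn$, the sum exceeds $x\sqrt V$ with probability $(1+o(1))\bar\Phi(x)$, uniformly for $0\le x\le C\sqrt{\ln n}$.

For fixed $x$, this gives

$$\Pr\big[L(Y_j-t_N)/s^2>x\big]=(1+o(1))\,N^{-1}e^{q_j/s^2-x}$$

uniformly in $j$. For any fixed number of distinct levels, delete the terms that their sums $D_j$ share. This makes the sums independent and changes each by $O(N^{-1/2})=o(1/L)$. The joint tail probabilities therefore factorize asymptotically.

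By (A2), $q_j/s^2-e^{-\beta_b\epsilon_j}z(\beta_b)/z(2\beta_b)\to0$ uniformly. Consider the points $(\epsilon_j,L(Y_j-t_N)/s^2)$ in any set $[0,1]\times(x,\infty)$. Their factorial moments converge to those of a Poisson process with intensity proportional to $\nu(d\epsilon)e^{-x}dx$. The claims follow by considering its two highest points. ∎

For fixed $K$, let $\mathcal C_j=\{D_j>t_N-K/L\}$. This event depends only on row $j$, and $\Pr(\mathcal C_j)\le C_K/N$. By Lemma 1, $\mathcal C_k$ has limiting probability arbitrarily close to one for large $K$. A union bound and Markov's inequality give a rule that we use repeatedly:

$$R_j\ge0\ \text{ and }\ \mathbb E[R_j\mid\xi_j]\le C\ \text{ for all } j\quad\Longrightarrow\quad R_k=O_P(1). \tag{S1}$$

Let $X'$ be $X$ with row and column $k$ set to zero, and let $w=Ae_k$.

**Lemma 2.** *We have $\theta=Y_k+o_P(1/L)$. The largest eigenvalue of $X'$ is at most $Y_*+o_P(1/L)$.*

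*Proof.* We first show that w.h.p. $\|A\|\le C$, and that w.h.p.

$$|x\cdot Ax|\le CL^{-4},\qquad\Big|\,\|(Ax)_{B^c}\|^2-\sum_jq_jx_j^2\Big|\le CL^{-4} \tag{S2}$$

for every set $B$ with $|B|\le N/L^{10}$ and every unit vector $x$ supported on $B$.

Fix $B$ and $x$. Hoeffding's inequality gives $\Pr(|x\cdot Ax|>t)\le2e^{-cNt^2}$. The components $(Ax)_l$, $l\notin B$, are independent and sub-Gaussian on the scale $N^{-1/2}$. For $t\le1$, Bernstein's inequality gives the same bound for deviations of $\|(Ax)_{B^c}\|^2$ from its mean, which is $\sum_jq_jx_j^2+O(L^{-10})$.

A quadratic form in $d$ dimensions is controlled, up to a factor 2, by its values on a net of at most $9^d$ unit vectors [17]. There are at most $\exp(CN/L^8)$ choices of $B$ and net point, so a union bound proves (S2). The first inequality with $d=N$ and a large constant $t$ gives $\|A\|\le C$.

*Upper bounds.* Take $B=\{j:D_j>\sqrt L\}$. Hoeffding's inequality gives $\mathbb E|B|\le Ne^{-cL}$, so (S2) applies w.h.p. Split a unit vector as $x=x_B+x_R$, with $R=B^c$. Then

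$$x\cdot Xx\le\sum_{j\in B}D_jx_j^2+2\|(Ax_B)_R\|\,\|x_R\|+(\sqrt L+C)\|x_R\|^2+CL^{-4}.$$

Put $Y=Y_k$ for general $x$, and $Y=Y_*$ if $x_k=0$. Put $L'=Y-\sqrt L-C$, so that $L'/L\to1$ in probability. Using $2ab\le a^2/L'+L'b^2$ and (S2),

$$x\cdot Xx\le\sum_{j\in B}\Big(D_j+\frac{q_j}{L'}\Big)x_j^2+Y\|x_R\|^2+CL^{-4}\le Y+o_P(1/L),$$

uniformly in $x$. This proves both upper bounds.

*Lower bound.* Take $x=e_k-w/L$. By (S2), $\|w\|^2=q_k+O(L^{-4})$. Also $|w\cdot Xw|\le C+CN^{-1}\sum_l|D_l|=O_P(1)$. Since $D_k/L\to1$ in probability,

$$\theta\ge\frac{x\cdot Xx}{x\cdot x}=\frac{D_k+2q_k/L+O_P(L^{-2})}{1+q_k/L^2+O(L^{-6})}=Y_k+o_P(1/L).\qquad∎$$

Lemmas 1 and 2 give $\|(\theta-X')^{-1}\|=O_P(L)$. They also show that w.h.p. $\theta$ lies above the spectrum of $X'$. An eigenvector of $\theta$ therefore cannot vanish at $k$, and so $\theta$ is simple. Normalizing $u_k=1$, the eigenvalue equation gives

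$$u=e_k-(\theta-X')^{-1}w. \tag{S3}$$

## S3. The slow eigenvector

Let $\hat q=q/\|q\|$, so that $\hat q\cdot\xi_j=D_j/s$. The next lemma shows that selecting $k$ biases its row mainly along $\hat q$.

**Lemma 3.** *For each $j$, let $v_j$ be a random vector independent of row $j$. Then w.h.p.*

$$|v_k\cdot\xi_k-(v_k\cdot\hat q)D_k/s|\le\sqrt L\,\|v_k\|.$$

*Proof.* Condition on $v_j$. After subtracting its component along $\hat q$ and rescaling, we may take $v=v_j$ orthogonal to $\hat q$, with $\|v\|\le1$.

The function $\psi(x)=\ln\mathbb Ee^{x\xi}$ satisfies $\psi''\le C_0$ everywhere. Near zero, $\psi(x)=x^2/2+O(|x|^3)$ and $\psi'(x)=x+O(x^2)$. Put $\ell=(t_N-K/L)/s$ and $\tau=\pm\sqrt L/C_0$. Expand each term around $\ell\hat q_l$, and use $\hat q_l=O(N^{-1/2})$ and $v\cdot\hat q=0$. This gives

$$\sum_{l\ne j}\psi(\ell\hat q_l+\tau v_l)\le\frac{\ell^2}2+\frac{C_0\tau^2}2+o(1).$$

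The exponential Markov inequality then yields

$$\Pr\big(\mathcal C_j,\ |v\cdot\xi_j|>\sqrt L\big)\le3e^{-\ell^2/2-L/(2C_0)}\le C_K\frac LN\,e^{-L/(2C_0)}.$$

The sum over $j$ tends to zero. Finally let $K\to\infty$. ∎

Let $X_j$ be defined as $X$, but summing only over pairs that do not contain $j$. It is independent of row $j$.

**Lemma 4.** *For fixed $n$ and any deterministic $v$, $\mathbb E\|X_j^nv\|^2\le C_n\|v\|^2$.*

*Proof.* Expand $\mathbb E\,v\cdot X_j^{2n}v$ over sequences of $2n$ pairs. A term vanishes unless every pair in it appears at least twice and consecutive pairs share a level. The pairs then form a connected graph with at most $n$ edges, and hence at most $n+1$ levels.

Such a term is bounded by $C_nN^{-n}\sum_iv_i^2$, where $i$ runs over those levels. Each level belongs to at most $C_nN^n$ such sequences. ∎

**Lemma 5.** *We have $\|u-e_k\|=O_P(1/L)$. With $f_i=\sqrt{p_k/p_i}\,u_i$, uniformly over deterministic vectors $h$,*

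$$h\cdot f=h_k-\frac{q_k}{\theta\sqrt N}\,h\cdot\xi_k+O_P\Big(\frac{\|h\|}{L^{3/2}\sqrt N}\Big). \tag{S4}$$

Uniformity means that the error probabilities are bounded independently of $h$.

*Proof.* Let $y$ be a deterministic unit vector. Apply Lemma 4 to $y$ and, conditionally on row $j$, to $Ae_j$. By (S1), $\|X_k^ny\|$ and $\|X_k^nw\|$ are $O_P(1)$ for $n\le4$.

The difference $V=X'-X_k$ is diagonal, with $\|V\|=O(N^{-1/2})$. Hence $G=(\theta-X_k)^{-1}$ has norm $O_P(L)$. It satisfies

$$G=\theta^{-1}+\theta^{-2}X_k+\theta^{-2}GX_k^2. \tag{S5}$$

It follows that $\|Gv\|=O_P(1/L)$ for $v=y$, $v=w$ and $v=X_k^2y$. Next,

$$(\theta-X')^{-1}=G+GVG+GV(\theta-X')^{-1}VG.$$

Together with (S3), this gives $\|u-e_k\|=O_P(1/L)$ and

$$y\cdot u=y_k-y\cdot Gw+O_P(L^{-2}N^{-1/2}).$$

We insert (S5) and bound its last two terms.

*Second term.* We have $X_ky\cdot w=\sqrt{q_k/N}\;v_k\cdot\xi_k$, where $(v_j)_l=\sqrt{q_l}\,(X_jy)_l$. Moreover, $v_j\cdot\hat q=y\cdot X_jg$ with $g_l=\sqrt{q_l}\,\hat q_l$. Every $\chi_{il}\cdot g$ is $O(1/N)$, so

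$$\mathbb E(y\cdot X_jg)^2\le N\sum_{i<l}(y\cdot\chi_{il})^2(\chi_{il}\cdot g)^2\le C/N.$$

By (S1), $v_k\cdot\hat q=O_P(N^{-1/2})$. Lemma 3 then gives $v_k\cdot\xi_k=O_P(\sqrt L)$. The second term contributes $O_P(L^{-3/2}N^{-1/2})$.

*Third term.* Here $\theta$ depends on row $k$, so we discretize it. Let $\theta'$ run over a grid of spacing $N^{-2}$ in $[0,2L]$. Whenever it is defined, the vector $v=(\theta'-X_j)^{-1}X_j^2y$ is independent of row $j$. By Hoeffding's inequality and a union bound, w.h.p.

$$|v\cdot Ae_j|\le CL\|v\|/\sqrt N$$

for all $j$ and $\theta'$.

Take $j=k$ and the grid point nearest to $\theta$. This changes $G$ by $O_P(L^2N^{-2})$, so $\|v\|=O_P(1/L)$. Thus $GX_k^2y\cdot w=O_P(N^{-1/2})$, and the third term contributes $O_P(L^{-2}N^{-1/2})$.

We conclude that $y\cdot u=y_k-y\cdot w/\theta+O_P(L^{-3/2}N^{-1/2})$. Taking $y_i\propto h_i/\sqrt{p_i}$ gives (S4). ∎

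## S4. Fixed initial temperatures: parts (a) and (b)

**Part (a).** Simplicity, localization and the law of $\epsilon_k$ were proved above. For the overlap, consider the random linear functional

$$R(h)=h\cdot f-h_k+p_k\,\frac{h\cdot p}{p\cdot p}.$$

Equation (S4), Lemma 3 and $D_k/\theta\to1$ give $R(h)=o_P(\|h\|/\sqrt N)$ for deterministic $h$.

To obtain uniformity in $\beta$, we use Gaussian randomization, as in the standard proof of Minlos' theorem. Let $h^{(n)}_i=\epsilon_i^n$, so that $\|h^{(n)}\|\le\sqrt N$. Take

$$h=\sum_{n\ge0}\zeta_nh^{(n)}/\sqrt{n!},$$

with standard Gaussians $\zeta_n$ independent of each other and of the rates. Conditioning on the $\zeta_n$ shows that $R(h)\to0$ in probability.

Conditionally on the rates, $R(h)$ is a centered Gaussian with variance $\Sigma=\sum_nR(h^{(n)})^2/n!$. Therefore $\Sigma\to0$ in probability. Expanding the exponential and using the Cauchy–Schwarz inequality gives, for all complex $\beta$,

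$$\Big|\sum_if_ie^{-\beta\epsilon_i}-e^{-\beta\epsilon_k}+e^{-\beta_b\epsilon_k}\frac{Z(\beta+\beta_b)}{Z(2\beta_b)}\Big|\le\sqrt\Sigma\;e^{|\beta|^2/2}.$$

Divide by $Z(\beta)/N$, which converges to $z(\beta)$ locally uniformly in the complex plane. Cauchy's estimate gives the convergence of the derivative. ∎

**Part (b).** The distribution $\nu$ has a density. By part (a), it suffices to show that for almost every $\epsilon$, the properties in question are stable under small $C^1$ perturbations of $F_\epsilon$ that keep the zero at $\beta_b$.

Let $\langle\cdot\rangle$ denote the average over $x$ with density $\rho(x)e^{-2\beta_bx}/z(2\beta_b)$. Then

$$e^{\beta\epsilon}z(\beta)F_\epsilon(\beta)=1-\big\langle e^{-(\beta-\beta_b)(x-\epsilon)}\big\rangle.$$

The right side is strictly concave in $\beta$ and vanishes at $\beta_b$. It has a second zero at $\beta$ exactly when $\epsilon=m(\beta)$. If $\epsilon\ne m(\beta_b)$, its zeros are simple. Hence, for $\epsilon\notin\{m(\beta_1),m(\beta_2),m(\beta_b)\}$, the presence or absence of a second zero in $(\beta_1,\beta_2)$ is stable. This proves the first claim and Eq. (6).

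For Eq. (7), let $\phi_\beta(x)=e^{(\beta_b-\beta)x}(U(\beta)-x)$. Differentiation gives

$$e^{\beta_b\epsilon}z(\beta)F_\epsilon'(\beta)=\phi_\beta(\epsilon)-\langle\phi_\beta(x)\rangle. \tag{S6}$$

For $\beta\le\beta_b$, the only possible critical point of $\phi_\beta$ is its strict global maximum, where (S6) is positive. So the $\epsilon$-derivative of (S6) is non-zero at each of its zeros, and these zeros lie on smooth curves $\epsilon=\epsilon(\beta)$.

A zero of $F'_\epsilon$ is multiple only if $\epsilon$ is a critical value of such a curve. By Sard's theorem, these values have measure zero. At most four values of $\epsilon$ give a zero at $\beta=0$ or $\beta=\beta_b$. For every other $\epsilon$, either $F_\epsilon'$ has no zero on $[0,\beta_b]$ or it changes sign inside this interval. Both alternatives are stable, which proves Eq. (7).

The limit (6) is positive because $m$ is strictly decreasing and $\rho>0$, and it is at most the limit (7). Finally, for $\epsilon\ge U(0)$ we have $\phi_\beta(\epsilon)\le0$, while

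$$\langle\phi_\beta\rangle=\frac{z(\beta+\beta_b)}{z(2\beta_b)}\,[U(\beta)-U(\beta+\beta_b)]>0.$$

These $F_\epsilon$ are monotonic on $[0,\beta_b]$, so the limit (7) is less than one. ∎

## S5. Low initial temperatures: part (c)

Fix $0<\gamma<1/(2\alpha)$. For $N^\gamma\le\beta\le N^{1/\alpha-\gamma}$, define the unit vector

$$h_i(\beta)=e^{-\beta\epsilon_i}/\sqrt{Z(2\beta)}.$$

Then $h(\beta)\cdot f$ has the sign of $b_2(\beta)$. By (A3), $\max_ih_i(\beta)\to0$ and

$$h(\beta)\cdot h(\beta')=\frac{Z(\beta+\beta')}{\sqrt{Z(2\beta)Z(2\beta')}}=\operatorname{sech}^\alpha\!\Big(\frac12\ln\frac\beta{\beta'}\Big)+o(1), \tag{S7}$$

both uniformly in this range. The passage to a stationary process in a logarithmic variable follows the theory of random polynomials [15].

**Decoupling the lowest levels.** Let $S=\{i:\epsilon_i\le N^{-\gamma/2}\}$. Then $|S|\le eZ(N^{\gamma/2})=O(N^{1-\alpha\gamma/2})$. Outside $S$ we have $h_i(\beta)\le\exp(-N^{\gamma/2})$. Since $\nu$ has no atom at zero, $k\notin S$ w.h.p.

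For $j\notin S$, remove from $Y_j$ the terms $\xi_{ij}$ with $i\in S$. Let $k'$ maximize the resulting quantities over $j\notin S$. By Hoeffding's inequality, w.h.p. every $Y_j$ changes by at most $CL\sqrt{|S|/N}=o(1/L)$. The gap in Lemma 1 then implies $k'=k$ w.h.p.

The index $k'$ depends only on pairs with both levels outside $S$. Hence the variables $\xi_{ik'}$, $i\in S$, are independent and have their original distribution. Equation (S4) becomes

$$-\frac{\theta\sqrt N}{q_k}\,h(\beta)\cdot f=\sum_{i\in S}h_i(\beta)\,\xi_{ik'}+o_P(1), \tag{S8}$$

with error probabilities uniform in $\beta$.

Lindeberg's central limit theorem applies to any fixed number of these sums, along any sequence of temperatures in the range for which their covariances converge. The limit is a centered Gaussian vector with covariances given by (S7).

**Counting sign changes.** Fix $\delta>0$. Put $\beta_r=N^\gamma e^{r\delta}$ for $0\le r\le n$, where

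$$n=\lfloor(1/\alpha-2\gamma)\ln N/\delta\rfloor.$$

Let $J_r$ be the indicator of $b_2(\beta_r)b_2(\beta_{r+1})<0$. Two standard Gaussians with correlation $\varrho$ have opposite signs with probability $\pi^{-1}\arccos\varrho$. Therefore

$$\mathbb EJ_r\to\kappa_\delta=\pi^{-1}\arccos\big[\operatorname{sech}^\alpha(\delta/2)\big].$$

This holds along every sequence $r=r_N$, and hence uniformly in $r$.

If $|r-r'|\ge\sqrt n$, the covariances (S7) between the two pairs of temperatures tend to zero. The two Gaussian limits are then independent, so $\mathrm{Cov}(J_r,J_{r'})\to0$ uniformly over such indices. Chebyshev's inequality gives

$$\frac1n\sum_{r<n}J_r\to\kappa_\delta\quad\text{in probability}.$$

Each $J_r=1$ yields a separate zero of $b_2$, which lies above $\beta_b$ for large $N$. Thus

$$\frac{\mathcal I}{\ln N}\ge\Big(\frac1\alpha-2\gamma\Big)\frac{\kappa_\delta}\delta-o_P(1).$$

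As $\delta\to0$, $\kappa_\delta/\delta\to\sqrt\alpha/(2\pi)$. Choosing $\gamma$ and $\delta$ small enough proves Eq. (8). ∎
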